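\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\acc}{acc}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{The Kaufmann-Shelah Theorem\\ at Regular Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $\kappa$-Kaufmann model is a $\kappa$-like, recursively saturated, rather classless model of $\PA$. Its only expansion to $\mathsf{ACA}_0$ is the one given by the Barwise-Schlipf theorem. We prove that such a model exists whenever $\kappa$ is regular and uncountable and $\square(\kappa)$ holds, and hence whenever such a $\kappa$ is not weakly compact in $L$. For $\kappa=\aleph_1$ this is a construction in $\mathsf{ZFC}$ that uses neither $\diamondsuit$ nor absoluteness, which solves a problem of Hodges. We also prove, relative to large cardinals, that $\square(\kappa,2)$ does not suffice, even for $\kappa=\aleph_2$. Thus Schmerl's theorem that a $\kappa$-Kaufmann model yields a $\kappa$-Aronszajn tree has no converse.
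\end{abstract}

By the theorem of Barwise and Schlipf \cite{bs}, whose proof was repaired by Enayat and Schmerl \cite{es}, a nonstandard model $\M\models\PA$ of any cardinality is recursively saturated iff $(\M,\Def(\M))\models\Delta^1_1$-$\mathsf{CA}_0$. A countable recursively saturated model has many other expansions, since it is resplendent \cite{bs2}. An uncountable one may have no others.

Recall that $X\subseteq M$ is a \textbf{class} of $\M$ if $X\cap[0,a)$ is coded in $\M$ for each $a\in M$, and that $\M$ is \textbf{rather classless} if all its classes are definable.\footnote{Parameters are allowed in definitions unless we restrict them explicitly.} In that case $(\M,\Def(\M))$ is the only expansion of $\M$ to $\mathsf{ACA}_0$. A model is $\kappa$-like if it has cardinality $\kappa$ and all its proper initial segments are smaller. A \textbf{$\kappa$-Kaufmann model} is a $\kappa$-like, recursively saturated, rather classless model of $\PA$.

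\bigskip

\textsc{Theorem}: (Kaufmann \cite{ka}, Shelah \cite{sh}) \emph{There is an $\aleph_1$-Kaufmann model.}

\bigskip

\noindent Kaufmann's proof assumes $\diamondsuit$, and Shelah removed this assumption by an absoluteness argument. Hodges \cite{ho} asked for a proof in which $\diamondsuit$ appears at no stage; see also \cite[Chapter~12]{ks}. Schmerl \cite{sc} obtained $\kappa$-Kaufmann models for all singular $\kappa$ of uncountable cofinality. For regular $\kappa$ he proved that if there is a $\kappa$-Kaufmann model, then there is a $\kappa$-Aronszajn tree \cite[Theorem~3]{sc}, which raises the question of the converse. As far as we know, all earlier constructions for regular $\kappa>\aleph_1$ depend on prediction principles like those that hold in $L$. Recent work on these models includes \cite{sw} and \cite{ga}.

We will show that $\square(\kappa)$, with no prediction principle and no assumption on cardinal arithmetic, gives a $\kappa$-Kaufmann model (Theorem~6). Since $\square(\aleph_1)$ is trivially true, this solves Hodges's problem. We will also show that the slightly weaker $\square(\kappa,2)$, which still gives a $\kappa$-Aronszajn tree, does not suffice (Theorem~9).

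\smallskip

Throughout, $\kappa$ is regular and uncountable. For a club $C$ of an ordinal $\beta$, let $\acc(C)$ be the set of limit points of $C$ below $\beta$. The principle $\square(\kappa,r)$ asserts that there are nonempty sets $\C_\beta$, for limit $\beta<\kappa$, each consisting of at most $r$ clubs of $\beta$, such that
\begin{itemize}
\item if $C\in\C_\beta$ and $\alpha\in\acc(C)$, then $C\cap\alpha\in\C_\alpha$ (\emph{coherence});
\item there is no \emph{thread}, that is, no club $D$ of $\kappa$ such that $D\cap\alpha\in\C_\alpha$ for all $\alpha\in\acc(D)$.
\end{itemize}
We write $\square(\kappa)$ for $\square(\kappa,1)$. Any choice of cofinal sets of order type $\omega$ witnesses $\square(\aleph_1)$.

Our model will be the union of a chain of models, each carrying a jump hierarchy of nonstandard length. The hierarchies agree completely along the clubs of a square sequence. Elsewhere they agree only on their lower levels, and a later hierarchy leaves a simple trace on an earlier model. The absence of a thread will force the trace of any class to be so simple that it is definable.

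\smallskip

Let $\PA^*$ be $\PA$ with induction for the language with one more unary predicate. The jump $X'$ is the set defined by a fixed universal $\Sigma_1$ formula relative to $X$. Tuples are coded by iterating a polynomial pairing function to the right. For $H\subseteq M$, let $H\res d=\{\langle i,x\rangle\in H:i\leq d\}$. We say that $H$ is a \textbf{hierarchy of length} $e$ on $\M$ if $e$ is nonstandard, $(\M,H)\models\PA^*$, $H\res0=\varnothing$, $H\res e=H$, and for all $i<e$,
\[
\langle i+1,x\rangle\in H\iff x\in(H\res i)'.
\]
Hierarchies of standard length are definable. Hence, by resplendence \cite{bs2}, every countable recursively saturated model of $\PA$ has a hierarchy.

\bigskip

\textsc{Lemma 1}: \emph{Suppose that $H$ is a hierarchy of length $e$ on $\M$.}

\smallskip

\emph{$(a)$ From a formula $\varphi(\bar x)$ one can compute $k,u<\omega$, independent of $\M$, such that whenever $d+k\leq e$,}
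\[
(\M,H\res d)\models\varphi(\bar x)\iff\langle d+k,u,d,\bar x\rangle\in H.
\]

\emph{$(b)$ Suppose that $J$ is a hierarchy of length $e$ on $\K\supseteq\M$ and that $(J\res d')\cap M=H\res d'$, where $d<d'\leq e$ and $d'-d$ is nonstandard. Then $(\M,H\res d)\prec(\K,J\res d)$.}

\smallskip

\emph{$(c)$ $\M$ is recursively saturated.}

\smallskip

\emph{$(d)$ If $X\subseteq M$ is definable in $(\M,H\res d)$ for every nonstandard $d\leq e$, then $X$ is definable in $\M$.}

\bigskip

\textit{Proof}.~(a) For $\Sigma_1$ formulas, take $k=1$. If $k$ works for $\psi$, then $\exists y\neg\psi$ becomes a $\Sigma_1$ statement about $H\res(d+k)$ with the extra parameter $d$, so $k+1$ works for it. Part (b) is immediate from (a). By (a) with $d=0$, satisfaction in $\M$ of standard formulas is uniformly definable in $(\M,H)$, so (c) follows by overspill.

\smallskip

(d) Let $D$ be the set of $d\leq e$ for which there are $u,p\in M$ with $X=\{x:\langle u,p,x\rangle\in(H\res d)'\}$. This set is definable in $(\M,H)$. It contains every nonstandard $d\leq e$, by (a) applied to a definition of $X$ from $H\res\lfloor d/2\rfloor$. So its least element $d$ is standard, and then $H\res d$ and $X$ are definable in $\M$. \hfill$\square$

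\bigskip

The next two lemmas let us return to a hierarchy that has been abandoned. They adapt the method by which Wilkie \cite{wi} and Lessan \cite{le} constructed end extensions with a prescribed complete theory. An element $z$ \emph{codes} a subset $Z$ of an initial segment $N$ if $Z$ is the set of $y\in N$ for which the $y$-th binary digit of $z$ is $1$.

\bigskip

\textsc{Lemma 2}: \emph{Suppose that $(\N,G)$ and $(\M,A)$ are nonstandard models of $\PA^*$, and that $N\subsetneq I\subseteq M$, where $N$ and $I$ are initial segments of $\M$. Let $\eta(x)$ and $\zeta(x)$ be formulas, with parameters from $N$, that define $Y$ and $Z$ in $(\N,G)$. Assume that $(\N,Y)\prec_{\Sigma_1}(\M,A)$ and that some $z\in I$ codes $Z$. Then there is $(\K,J)\models\PA^*$ such that $\K$ is an end extension of $\M$,}
\[
\eta(\K,J)\cap M=A\quad\text{\emph{and}}\quad\zeta(\K,J)\cap N=Z.
\]
\emph{Moreover, $(\K,J)$, together with the inclusion of $M$ in $K$, is interpretable in $(\M,A)$ with parameters from $I$.}

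\bigskip

\textit{Proof}.~Replace the parameters in $\eta$ and $\zeta$ by their numerals. Working in $\PA^*$, let $T(j,x,s,X)$ be the theory consisting of:
\begin{itemize}
\item $\PA^-$ and the induction axioms of $\PA^*$ with G\"odel number less than $j$;
\item the sentence saying that $\overline s$ is the code of $\{y<\overline x:\zeta(y)\}$;
\item the sentences $\eta(\overline y)$ for $y\in X$, and $\neg\eta(\overline y)$ for $y\notin X$.
\end{itemize}
Its consistency is a $\Pi_1$ statement about $X$. Let $z_x=z\bmod 2^x$. For $x\in N$, this is the code in $\N$ of $Z\cap[0,x)$.

For standard $j$, the axioms of all the theories $T(j,x,z_x,Y)$, $x\in N$, are true in $(\N,G)$ and have a standard bound on their complexity. For each $k$, $\PA^*$ proves that the set of true $\Sigma_k$ sentences is consistent. So $(\N,G)$ satisfies ``$T(j,x,z_x,Y)$ is consistent for all $x$'', where $z_x$ is defined in $(\N,G)$ from $Z$. By overspill, the same holds for some nonstandard $j\in N$.

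By $\Sigma_1$-elementarity, $T(j,x,z_x,A)$ is consistent in $(\M,A)$ for every $x\in N$. By overspill again, this is so for some $x\in I\setminus N$. The arithmetized completeness theorem \cite[Chapter~13]{kaye}, applied in $(\M,A)$, gives a model $(\K,J)$ of this theory whose satisfaction relation is definable with parameters from $I$. The map taking $y$ to the value of $\overline y$ is a definable embedding of $\M$ onto an initial segment of $\K$. Since $j$ is nonstandard, $(\K,J)\models\PA^*$. The two displayed equations follow from the other axioms. \hfill$\square$

\bigskip

\textsc{Lemma 3}: \emph{Suppose that $G$ and $H$ are hierarchies of length $e$ on $\N$ and $\M$, and that $N\subsetneq I\subseteq M$, where $N$ and $I$ are initial segments of $\M$. Assume that every subset of $N$ definable in $(\N,G)$ is coded by an element of $I$, and that $(\N,G\res d)\prec(\M,H\res d)$, where $d\leq e$. Then there is $(\K,J)\succ(\N,G)$ such that$:$}

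\smallskip

\emph{$(a)$ $\K$ is an end extension of $\M$, $|K|=|M|$, and $(J\res d)\cap M=H\res d$.}

\smallskip

\emph{$(b)$ If $X$ is definable in $(\K,J)$ with parameters from $P\subseteq M$, then $X\cap M$ is definable in $(\M,H\res d)$ with parameters from $P\cup I$.}

\bigskip

\textit{Proof}.~For $k\geq1$, let $\sigma_k(x)$ be a universal $\Sigma_k$ formula in the language of $\PA^*$. An extension between models of $\PA^*$ is $\Sigma_k$-elementary iff it preserves $\sigma_k$ and $\neg\sigma_k$. We construct models $(\K_k,J_k)\models\PA^*$, each an end extension of $\M$, with
\[
(\N,G)\prec_{\Sigma_{k+2}}(\K_k,J_k)\prec_{\Sigma_{k+1}}(\K_{k+1},J_{k+1}).
\]
To get $(\K_0,J_0)$, apply Lemma~2 to $(\M,H\res d)$, with $\eta$ the formula defining $G\res d$ and with $\zeta=\sigma_2$. To get $(\K_{k+1},J_{k+1})$, apply it to $(\K_k,\sigma_{k+1}(\K_k,J_k))$, with $\eta=\sigma_{k+1}$ and $\zeta=\sigma_{k+3}$. The required $\Sigma_1$-elementarity holds because a formula that is $\Sigma_1$ relative to $\sigma_{k+1}$ is equivalent in $\PA^*$ to a $\Sigma_{k+2}$ formula.

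Let $(\K,J)$ be the union. It is a $\Sigma_{k+1}$-elementary extension of $(\K_k,J_k)$ for every $k$. Hence $(\N,G)\prec(\K,J)$, and (a) holds. If $X$ is defined by a $\Sigma_k$ formula with parameters from $P$, then the same formula defines $X\cap K_k$ in $(\K_k,J_k)$. Composing interpretations, we see that $(\K_k,J_k)$ and the inclusion of $M$ in $K_k$ are interpretable in $(\M,H\res d)$ with parameters from $I$. This gives (b). \hfill$\square$

\bigskip

We now put a square sequence into a form in which coherence holds at successor points too.

\bigskip

\textsc{Lemma 4}: \emph{Assume $\square(\kappa)$. There is a sequence $\langle B_\beta:\beta<\kappa\rangle$ such that$:$}

\smallskip

\emph{$(a)$ $B_\beta$ is a closed subset of $\beta$, which contains $0$ if $\beta>0$ and is cofinal in $\beta$ if $\beta$ is a limit.}

\smallskip

\emph{$(b)$ If $\alpha\in B_\beta$, then $B_\alpha=B_\beta\cap\alpha$.}

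\smallskip

\emph{$(c)$ There is no unbounded $E\subseteq\kappa$ with $\alpha\in B_\beta$ for all $\alpha<\beta$ in $E$.}

\bigskip

\textit{Proof}.~Let the sets $\{C_\xi\}$ witness $\square(\kappa)$. Let $\langle\lambda_\xi:\xi<\kappa\rangle$ be the continuous sequence with $\lambda_0=0$ and $\lambda_{\xi+1}=\lambda_\xi+2\cdot(\lambda_\xi+1)$. Put $B_0=\varnothing$. On the interval $(\lambda_\xi,\lambda_{\xi+1}]$, put
\begin{align*}
B_{\lambda_\xi+2\cdot\nu}&=B_{\lambda_\xi}\cup\{\lambda_\xi+2\cdot\mu:\mu<\nu\}&&(0<\nu\leq\lambda_\xi+1),\\
B_{\lambda_\xi+2\cdot\nu+1}&=B_\nu\cup\{\nu\}&&(\nu\leq\lambda_\xi).
\end{align*}
For limit $\xi$, enumerate $C_\xi$ increasingly as $\langle\xi_i:i<\tau\rangle$. Let $p_0=0$, let $p_{i+1}=\lambda_{\xi_i}+2\cdot p_i+1$, and let $p_i=\lambda_{\xi_i}$ for limit $i$. Inductively, $p_i\leq\lambda_{\xi_i}<p_{i+1}<\lambda_{\xi_i+1}$, so the $p_i$ form a continuous cofinal sequence in $\lambda_\xi$. Put $B_{\lambda_\xi}=\{p_i:i<\tau\}$. We have $B_{p_i}=\{p_j:j<i\}$, by definition at successor steps and by coherence at limit steps. Now (a) and (b) follow by induction.

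If $E$ were a counterexample to (c), then $B=\bigcup_{\beta\in E}B_\beta$ would be a club with $\alpha\in B_\beta$ for all $\alpha<\beta$ in $B$. There is a club of limit $\xi$ with $\lambda_\xi\in B$. For two of them, $\xi<\xi'$, the limit ordinal $\lambda_\xi$ belongs to $B_{\lambda_{\xi'}}$, so $\xi\in\acc(C_{\xi'})$. The union of these $C_\xi$ is then a thread. \hfill$\square$

\bigskip

Fix such a sequence. We define $c(\alpha,\beta)<\omega$, for $\alpha\leq\beta<\kappa$, by recursion on $\beta$. Let $c(\beta,\beta)=0$. If $\beta$ is a limit and $\alpha<\beta$, let $c(\alpha,\beta)=c(\alpha,\beta')$, where $\beta'=\min(B_\beta\setminus\alpha)$. If $\beta=\gamma+1$, let $\delta=\max B_\beta$ and $n_\beta=c(\delta,\gamma)+1$, and put
\[
c(\alpha,\beta)=
\begin{cases}
c(\alpha,\delta)&\text{if }\alpha\leq\delta,\\
\max\{n_\beta,c(\alpha,\gamma)\}&\text{if }\delta<\alpha\leq\gamma.
\end{cases}
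\]
By induction on $\beta$, we have $c(\alpha,\beta)=c(\alpha,\beta')$ whenever $\alpha\leq\beta'\in B_\beta$, and $c(\alpha,\beta)=0$ iff $\alpha\in B_\beta\cup\{\beta\}$. This is a variant of the subadditive functions that Todor\v cevi\'c \cite{to} defined by walks on ordinals; see also \cite{lr}. The increment in $n_\beta$ is what will allow us to apply Lemma~3.

\bigskip

\textsc{Lemma 5}: \emph{For $\alpha\leq\beta\leq\gamma<\kappa$$:$}

\smallskip

\emph{$(a)$ $c(\alpha,\gamma)\leq\max\{c(\alpha,\beta),c(\beta,\gamma)\}$.}

\smallskip

\emph{$(b)$ $c(\alpha,\beta)\leq\max\{c(\alpha,\gamma),c(\beta,\gamma)-1\}$.}

\smallskip

\emph{$(c)$ If $\beta$ is a limit, then $c(\beta,\gamma)\leq c(\alpha,\gamma)$ for all large enough $\alpha<\beta$.}

\smallskip

\noindent\emph{Furthermore, $c$ is unbounded on the pairs from any unbounded $E\subseteq\kappa$.}

\bigskip

\textit{Proof}.~We prove (a)--(c) by induction on $\gamma$. They are trivial if $\beta=\gamma$. If $B_\gamma$ has an element $\gamma'\geq\beta$, we may replace $\gamma$ by $\gamma'$. Otherwise $\gamma=\nu+1$, $\delta=\max B_\gamma<\beta\leq\nu$, and $c(\beta,\gamma)=\max\{n_\gamma,c(\beta,\nu)\}$. If $\alpha>\delta$, then $c(\alpha,\gamma)=\max\{n_\gamma,c(\alpha,\nu)\}$, and all three statements follow from the corresponding ones for $\nu$. If $\alpha\leq\delta$, then $c(\alpha,\gamma)=c(\alpha,\delta)$. By (b) for $\delta,\beta,\nu$,
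\[
c(\delta,\beta)\leq\max\{n_\gamma-1,c(\beta,\nu)-1\}=c(\beta,\gamma)-1.
\]
Now (a) follows from (b) for $\alpha,\delta,\beta$, and (b) follows from (a) for $\alpha,\delta,\beta$.

\smallskip

Suppose that the last assertion fails, and let $m$ be least such that $c\leq m$ on the pairs from some unbounded $E$. By Lemma~4(c), $m>0$. Let $D$ be the club of limit points of $E$. By (c), $c(\beta,\gamma)\leq m$ whenever $\beta\in D$ and $\beta<\gamma\in E$. So, by (b), $c\leq m$ on the pairs from $D$.

For each $\xi<\kappa$, Fodor's lemma gives $\xi^*\geq\xi$ and a stationary $D_\xi\subseteq D$ such that $\xi^*\in B_\beta$ for all $\beta\in D_\xi$. Suppose that $\xi^*<\zeta^*$, and choose $\beta\in D_\xi$ and $\gamma\in D_\zeta$ with $\zeta^*<\beta<\gamma$. Since $c(\zeta^*,\gamma)=0$ and $c(\beta,\gamma)\leq m$, part (b) gives $c(\zeta^*,\beta)\leq m-1$. Since $c(\xi^*,\beta)=0$, it also gives $c(\xi^*,\zeta^*)\leq m-1$. The set of all $\xi^*$ is unbounded, contradicting the choice of $m$. \hfill$\square$

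\bigskip

\textsc{Theorem 6}: \emph{Suppose that $\kappa$ is regular and uncountable and that $\square(\kappa)$ holds. Then every countable recursively saturated model of $\PA$ has a $\kappa$-Kaufmann elementary end extension. Moreover, every model of $\PA$ of cardinality less than $\kappa$ has a $\kappa$-Kaufmann elementary extension.}

\bigskip

\textit{Proof}.~We start with a model $\M_0$ of cardinality less than $\kappa$ that has a hierarchy $H_0$ of length $e$, and in which $M_0\setminus\omega$ has countable coinitiality. Every countable recursively saturated model qualifies. By compactness and a chain of length $\omega$, every model of $\PA$ has an elementary extension of the same cardinality with these two properties. So it is enough to find a $\kappa$-Kaufmann elementary end extension of $\M_0$. Choose nonstandard $e=e_0>e_1>\cdots$, coinitial in $M_0\setminus\omega$, such that each $e_m-e_{m+1}$ is nonstandard.

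We construct a continuous chain $\langle\M_\beta:\beta<\kappa\rangle$, where $|M_\beta|\leq|M_0|+|\beta|$, and a hierarchy $H_\beta$ of length $e$ on each $\M_\beta$. Once $(\M_\beta,H_\beta)$ is defined, let $(\M_\beta^+,H_\beta^+)$ be a proper conservative elementary end extension of it of the same cardinality. This exists by the MacDowell-Specker theorem in the form due to Gaifman and Phillips \cite[Chapter~2]{ks}. The subsets of $M_\beta$ coded in $\M^+_\beta$ are exactly those definable in $(\M_\beta,H_\beta)$. For $\alpha<\beta$ and $m=c(\alpha,\beta)$, we require:
\begin{enumerate}
\item[(1)] $\M_\beta$ is an end extension of $\M_\alpha^+$.
\item[(2)] If $\alpha\in B_\beta$, then $(\M_\alpha,H_\alpha)\prec(\M_\beta,H_\beta)$.
\item[(3)] $(H_\beta\res e_m)\cap M_\alpha=H_\alpha\res e_m$.
\item[(4)] If $X$ is definable in $(\M_\beta,H_\beta)$ with parameters from $M_\alpha$, then $X\cap M_\alpha$ is definable in $(\M_\alpha,H_\alpha\res e_m)$.
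\end{enumerate}
By Lemma~1(b), condition (3) implies:
\begin{enumerate}
\item[(5)] If $n>c(\alpha,\beta)$, then $(\M_\alpha,H_\alpha\res e_n)\prec(\M_\beta,H_\beta\res e_n)$.
\end{enumerate}

\emph{$\beta$ is a limit}: By (2) and Lemma~4(b), the structures $(\M_\alpha,H_\alpha)$ with $\alpha\in B_\beta$ form an elementary chain. Let $(\M_\beta,H_\beta)$ be its union. Then (2) holds. Given $\alpha<\beta$, take $\beta'\in B_\beta$ above $\alpha$. Since $c(\alpha,\beta)=c(\alpha,\beta')$, the other requirements follow from those for $\alpha$ and $\beta'$.

\smallskip

\emph{$\beta=\gamma+1$}: Let $\delta=\max B_\beta$ and $n=n_\beta$. Since $n>c(\delta,\gamma)$, we have $(\M_\delta,H_\delta\res e_n)\prec(\M_\gamma^+,H_\gamma^+\res e_n)$ by (5). Apply Lemma~3 with
\[
(\N,G)=(\M_\delta,H_\delta),\quad I=M_\delta^+,\quad(\M,H)=(\M_\gamma^+,H_\gamma^+),\quad d=e_n,
\]
and let $(\M_\beta,H_\beta)$ be the resulting structure. Then (1) holds, and $(\M_\delta,H_\delta)\prec(\M_\beta,H_\beta)$. This gives (2), and it gives (3) and (4) for $\alpha\leq\delta$.

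Suppose that $\delta<\alpha\leq\gamma$, so that $m=\max\{n,c(\alpha,\gamma)\}$. Condition (3) follows from Lemma~3(a) and (3) for $\alpha$ and $\gamma$. Let $X$ be as in (4). Since $M_\delta^+\subseteq M_\alpha$, Lemma~3(b) shows that $X\cap M_\gamma^+$ is definable in $(\M_\gamma^+,H_\gamma^+\res e_n)$ with parameters from $M_\alpha$. The same formula defines $X\cap M_\gamma$ in $(\M_\gamma,H_\gamma\res e_n)$. If $c(\alpha,\gamma)\geq n$, we conclude by (4) for $\alpha$ and $\gamma$. If $c(\alpha,\gamma)<n$, then $m=n$, and by (5) that formula defines $X\cap M_\alpha$ in $(\M_\alpha,H_\alpha\res e_n)$. This completes the construction.

\smallskip

Let $\M=\bigcup_{\beta<\kappa}\M_\beta$. By (1) and (5), $\M$ is a $\kappa$-like elementary end extension of each $\M_\beta$. By Lemma~1(c), it is recursively saturated.

Let $X$ be a class of $\M$. For each $\alpha$, the set $X\cap M_\alpha$ is coded in $\M^+_\alpha$, so it is definable in $(\M_\alpha,H_\alpha)$. Suppose that, for stationarily many limit $\alpha$, it is not definable in $\M_\alpha$. For each such $\alpha$, Lemma~1(d) gives $m<\omega$ such that $X\cap M_\alpha$ is not definable in $(\M_\alpha,H_\alpha\res e_m)$. By Fodor's lemma, there are a stationary $E$, a single $m$ that works for all $\alpha\in E$, and $\alpha_0<\min E$ such that $X\cap M_\alpha$ is definable in $(\M_\alpha,H_\alpha)$ with parameters from $M_{\alpha_0}$ for all $\alpha\in E$. By Lemma~5, there are $\alpha<\beta$ in $E$ with $c(\alpha,\beta)\geq m$. Applying (4) to $X\cap M_\beta$, we find that $X\cap M_\alpha$ is definable in $(\M_\alpha,H_\alpha\res e_m)$, a contradiction.

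So $X\cap M_\alpha$ is definable in $\M_\alpha$ for a club of $\alpha$. By Fodor's lemma, one formula with fixed parameters works for unboundedly many $\alpha$. By elementarity, it defines $X$ in $\M$. \hfill$\square$

\bigskip

\textsc{Corollary 7}: \emph{If $\kappa$ is regular and uncountable and there is no $\kappa$-Kaufmann model, then $\kappa$ is weakly compact in $L$. The nonexistence of an $\aleph_2$-Kaufmann model is equiconsistent with the existence of a weakly compact cardinal.}

\bigskip

\textit{Proof}.~By work of Jensen and Todor\v cevi\'c \cite{to}, $\square(\kappa)$ holds unless $\kappa$ is weakly compact in $L$. Conversely, Mitchell and Silver \cite{mi} obtained the tree property at $\aleph_2$ from a weakly compact cardinal, and then Schmerl's theorem applies. \hfill$\square$

\bigskip

We turn to the negative result. Let $\langle\varphi_n(x):n<\omega\rangle$ be a recursive list of the parameter-free formulas of arithmetic in one free variable. Call $X\subseteq M$ \textbf{truthful} if, for all $n<\omega$ and $x\in M$, we have $\langle n,x\rangle\in X$ iff $\M\models\varphi_n(x)$. A truthful set is not definable, since otherwise the arithmetical hierarchy would collapse in $\M$. Part (a) of the next lemma is a form of Schmerl's theorem. Part (b) is the additional information that we need.

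\bigskip

\textsc{Lemma 8}: \emph{Suppose that $\M\models\PA$ is $\kappa$-like and recursively saturated.}

\smallskip

\emph{$(a)$ If $\kappa$ has the tree property, then $\M$ has a truthful class.}

\smallskip

\emph{$(b)$ If $X$ and $Y$ are truthful classes of $\M$, then $X\res d=Y\res d$ for some nonstandard $d$.}

\bigskip

\textit{Proof}.~Let $\langle a_\alpha:\alpha<\kappa\rangle$ be an increasing cofinal sequence of nonstandard elements of $\M$.

\smallskip

(a) Form a tree, ordered by restriction, whose level $\alpha$ consists of the coded subsets of $\{\langle n,x\rangle:n,x<a_\alpha\}$ that satisfy the truthfulness condition for all $n<\omega$ and $x<a_\alpha$. Each level is nonempty by recursive saturation, and has cardinality less than $\kappa$ since its codes are bounded in $\M$. The union of a cofinal branch is a truthful class.

\smallskip

(b) By overspill, for each $\alpha$ there is a nonstandard $d_\alpha\leq a_0$ such that $X$ and $Y$ agree on all $\langle n,x\rangle$ with $n\leq d_\alpha$ and $x<a_\alpha$. Since $\kappa$ is regular and $\M$ is $\kappa$-like, one value $d$ occurs for unboundedly many $\alpha$. \hfill$\square$

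\bigskip

The hypothesis of the next theorem holds for $\kappa=\aleph_2$ under $\mathsf{PFA}$, which implies the tree property at $\aleph_2$ \cite{ba} and is preserved by ${<}\aleph_2$-closed forcing \cite{ky}. It also holds if $\kappa$ is a supercompact cardinal that has been made indestructible by Laver's forcing \cite{la}. The forcing in the proof is the standard one for adding and threading a square sequence; see \cite{hl}.

\bigskip

\textsc{Theorem 9}: \emph{Suppose that $\kappa$ has the tree property in every extension by a ${<}\kappa$-directed closed forcing. Then there is a ${<}\kappa$-distributive forcing extension in which $\square(\kappa,2)$ holds and there is a $\kappa$-Aronszajn tree, but there is no $\kappa$-Kaufmann model.}

\bigskip

\textit{Proof}.~Let $\mathbb S$ consist of the coherent sequences $s=\langle\C^s_\alpha:\alpha\leq\gamma^s,\ \alpha\text{ a limit}\rangle$, where $\gamma^s<\kappa$ is a limit and each $\C^s_\alpha$ consists of one or two clubs of $\alpha$. Order $\mathbb S$ by end extension. If $G$ is generic and adds the sequence $\langle\C_\alpha\rangle$, let $\mathbb T=\bigcup_\alpha\C_\alpha$, where $C'$ properly extends $C$ if $C=C'\cap\alpha$ for some $\alpha\in\acc(C')$.

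For $r=1,2$, let $\mathbb D_r$ be the set of conditions $(s,C_1,\dots,C_r)$ in $\mathbb S*\dot{\mathbb T}^r$ with all $C_i\in\C^s_{\gamma^s}$. This set is dense. Indeed, given a condition, we may assume that $s$ decides each $C_i$ to be a member of some $\C^s_{\alpha_i}$. We then extend $s$ by placing the clubs $C_i\cup\{\alpha_i\}\cup(\gamma^s,\gamma^s+\omega)$ at $\gamma^s+\omega$. A strictly descending sequence in $\mathbb D_r$ of limit length less than $\kappa$ has a lower bound, obtained by placing the $r$ unions at the supremum. Compatible members of $\mathbb D_r$ are comparable, so $\mathbb D_r$ is ${<}\kappa$-directed closed. In particular, $\mathbb S$ is ${<}\kappa$-distributive and the generic sequence has length $\kappa$.

There is no thread in $V[G]$. For suppose that $s_0$ forces $\dot D$ to be one. Choose $s_0\geq s_1\geq\cdots$ and $\alpha_n$ such that $\gamma^{s_n}<\alpha_n<\gamma^{s_{n+1}}$ and $s_{n+1}$ forces $\alpha_n\in\dot D$. At $\gamma=\sup_n\alpha_n$, place the single club $\{\alpha_n:n\geq1\}$. The resulting condition forces $\gamma\in\acc(\dot D)$ and $\dot D\cap\gamma\notin\C_\gamma$. Thus $\square(\kappa,2)$ holds in $V[G]$. By an argument of Todor\v cevi\'c \cite{to}, this yields a $\kappa$-Aronszajn tree.\footnote{Choose $C_\beta\in\C_\beta$, and let $C_{\beta+1}=\{\beta\}$. For $\alpha\leq\beta$, let $\beta=\beta_0>\dots>\beta_k=\alpha$, where $\beta_{i+1}=\min(C_{\beta_i}\setminus\alpha)$, and let $w(\alpha,\beta)=\langle C_{\beta_i}\cap\alpha:i<k\rangle$. For each $\alpha$, coherence leaves fewer than $\kappa$ values of $w(\alpha,\beta)$, and each value determines $w(\alpha',\beta)$ for all $\alpha'<\alpha$. So these sequences form a $\kappa$-tree. Given a cofinal branch $\langle w_\alpha:\alpha<\kappa\rangle$, append $C_\alpha$ to $w_\alpha$ for each limit $\alpha$, and let $D_\alpha$ be the first entry that is unbounded in $\alpha$. On a stationary set, the position of $D_\alpha$ and a bound for the earlier entries are constant. For $\alpha<\alpha'$ in that set, $D_\alpha=D_{\alpha'}\cap\alpha$, so the union of these $D_\alpha$ is a thread.}

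Now let $\M\in V[G]$ be a $\kappa$-like recursively saturated model of $\PA$, and let $F_1\times F_2$ be $\mathbb T^2$-generic over $V[G]$. Each $V[G][F_i]$ is an extension of $V$ by $\mathbb D_1$, so $\kappa$ has the tree property there. By Lemma~8(a), it contains a truthful class $X_i$ of $\M$. The model $V[G][F_1\times F_2]$ is an extension of $V$ by $\mathbb D_2$, so in it $\kappa$ is still regular and $\M$ is still $\kappa$-like. By Lemma~8(b), applied there, $X_1\res d=X_2\res d$ for some nonstandard $d$. This set lies in both $V[G][F_1]$ and $V[G][F_2]$, and so it lies in $V[G]$ by mutual genericity. It is a truthful class of $\M$, so $\M$ is not rather classless in $V[G]$. \hfill$\square$

\bigskip

We end with three comments.

\smallskip

When $\kappa=\aleph_1$, the only set theory in the proof of Theorem~6 is the choice of a cofinal $\omega$-sequence in each countable limit ordinal, together with Fodor's lemma. No class is guessed in advance, and no step of the construction is directed against a particular class.

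\smallskip

The square sequence controls the classes of the model in Theorem~6 in every outer model in which $\kappa$ remains regular. If the sequence still has no thread, the same proof shows that $\M$ is still rather classless. If it has a thread $D$, then the hierarchies $H_{\lambda_\xi}$ with $\xi\in\acc(D)$ cohere, and their union is a hierarchy on $\M$, hence an undefinable class.

\smallskip

Our results place the existence of a $\kappa$-Kaufmann model between $\square(\kappa)$ and the existence of a $\kappa$-Aronszajn tree, and they show that $\square(\kappa)$ cannot be weakened to $\square(\kappa,2)$. They do not supply a combinatorial statement that is equivalent to it in $\mathsf{ZFC}$, and we leave that problem open.

\begin{thebibliography}{99}

\bibitem{bs} Jon Barwise and John Schlipf, On recursively saturated models of arithmetic, in: \emph{Model theory and algebra}, Lecture Notes in Math., \textbf{498}, pp.~42--55, Springer, Berlin, 1975.

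\bibitem{bs2} Jon Barwise and John Schlipf, An introduction to recursively saturated and resplendent models, J. Symbolic Logic \textbf{41} (1976), 531--536.

\bibitem{ba} James E.~Baumgartner, Applications of the proper forcing axiom, in: \emph{Handbook of set-theoretic topology}, pp.~913--959, North-Holland, Amsterdam, 1984.

\bibitem{es} Ali Enayat and James H.~Schmerl, The Barwise-Schlipf theorem, arXiv:1911.05117.

\bibitem{ga} Shimon Garti, Splendid extensions, arXiv:2607.08352.

\bibitem{hl} Yair Hayut and Chris Lambie-Hanson, Simultaneous stationary reflection and square sequences, J. Math. Logic \textbf{17} (2017).

\bibitem{ho} Wilfrid Hodges, \emph{Building models by games}, Cambridge University Press, Cambridge, 1985.

\bibitem{ka} Matt Kaufmann, A rather classless model, Proc. Amer. Math. Soc. \textbf{62} (1977), 330--333.

\bibitem{kaye} Richard Kaye, \emph{Models of Peano arithmetic}, Oxford University Press, Oxford, 1991.

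\bibitem{ky} Bernhard K\"onig and Yasuo Yoshinobu, Fragments of Martin's Maximum in generic extensions, Math. Logic Quart. \textbf{50} (2004), 297--302.

\bibitem{ks} Roman Kossak and James H.~Schmerl, \emph{The structure of models of Peano arithmetic}, Oxford University Press, Oxford, 2006.

\bibitem{lr} Chris Lambie-Hanson and Assaf Rinot, Knaster and friends III: subadditive colorings, J. Symbolic Logic \textbf{88} (2023).

\bibitem{la} Richard Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, Israel J. Math. \textbf{29} (1978), 385--388.

\bibitem{le} Hamid Lessan, \emph{Models of arithmetic}, dissertation, University of Manchester, 1978.

\bibitem{mi} William Mitchell, Aronszajn trees and the independence of the transfer property, Ann. Math. Logic \textbf{5} (1972), 21--46.

\bibitem{sc} James H.~Schmerl, Recursively saturated, rather classless models of Peano arithmetic, in: \emph{Logic Year 1979--80}, Lecture Notes in Math., \textbf{859}, pp.~268--282, Springer, Berlin, 1981.

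\bibitem{sh} Saharon Shelah, Models with second order properties II: trees with no undefined branches, Ann. Math. Logic \textbf{14} (1978), 73--87.

\bibitem{sw} Corey Bacal Switzer, Destructibility and axiomatizability of Kaufmann models, arXiv:2008.13540.

\bibitem{to} Stevo Todor\v cevi\'c, Partitioning pairs of countable ordinals, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{wi} Alex Wilkie, On the theories of end-extensions of models of arithmetic, in: \emph{Set theory and hierarchy theory V}, Lecture Notes in Math., \textbf{619}, pp.~305--310, Springer, Berlin, 1977.

\end{thebibliography}
\end{document}
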